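\documentclass[preprint]{elsarticle}

\usepackage{amssymb,amsmath,amsfonts}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newenvironment{pf}{\noindent\textbf{Proof.}}{\hfill$\Box$\medskip}
\newenvironment{pfcite}[1]{\noindent\textbf{Proof of~#1.}}{\hfill$\Box$\medskip}

\newcommand{\Khk}{K_h^k}
\newcommand{\bdelta}{\hat{\delta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hcf}{\mathrm{hcf}}
\newcommand{\chicr}{\chi_{\mathrm{cr}}}
\newcommand{\ess}{\mathcal{S}}
\newcommand{\vi}{\mathbf{i}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vt}{\mathbf{t}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\non}{\overline{N}}

\begin{document}
\title{A multipartite K\"uhn--Osthus theorem with constant error term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
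We prove the multipartite version of the K\"uhn--Osthus theorem with an additive constant as error term. Let $H$ be a graph and let $r\geq\chi(H)\geq2$. There is a constant $C$ such that a balanced $r$-partite graph on $rn$ vertices, in which every vertex has at least $(1-1/\chi^*(H))n+C$ neighbors in each other class, has a perfect $H$-tiling whenever the complete $r$-partite graph on the same classes has one. This is best possible up to the value of $C$. For general $H$ with $\chi(H)\geq3$, only an error term of $o(n)$ was known. We also prove the multipartite Shokoufandeh--Zhao theorem, and we find the exact threshold for tiling a $k$-partite graph with the complete $k$-partite graph $K_{h,\ldots,h}$ when $n$ is large and $n/h$ is even and divisible by $k$.

The proof combines a stability argument for a linear program with absorption.
\end{abstract}

\maketitle

\section{Introduction}
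\subsection{Motivation}
An \textit{$H$-tiling} of a graph $G$ is a family of vertex-disjoint copies of $H$ in $G$. It is \textit{perfect} if it covers $V(G)$. Hajnal and Szemer\'edi~\cite{HSz} proved that minimum degree $(1-1/k)n$ forces a perfect $K_k$-tiling in a graph whose order $n$ is divisible by $k$. Alon and Yuster~\cite{AY} extended this to all $H$ of chromatic number $k$, at the cost of an error term $o(n)$. Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS} reduced the error term to a constant.

For many $H$ the coefficient $1-1/k$ can be lowered. Let $H$ have $h$ vertices and chromatic number $k\geq2$, and let $\sigma(H)$ be the least size of a color class in a proper $k$-coloring of $H$. The \textit{critical chromatic number} of Koml\'os~\cite{Kom} is
$$\chicr(H)=\frac{(k-1)h}{h-\sigma(H)}.$$
Let $\hcf_\chi(H)$ be the greatest common divisor of the differences between sizes of two color classes, taken over all proper $k$-colorings ($\infty$ if all the differences vanish). Let $\hcf_c(H)$ be the greatest common divisor of the orders of the components of $H$. We write $\hcf(H)=1$ if either $k\geq3$ and $\hcf_\chi(H)=1$, or $k=2$, $\hcf_c(H)=1$ and $\hcf_\chi(H)\leq2$. Put $\chi^*(H)=\chicr(H)$ if $\hcf(H)=1$, and $\chi^*(H)=k$ otherwise.

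\begin{thm}[K\"uhn, Osthus~\cite{KO}]\label{thm:KO}
For $n$ divisible by $h$, the least minimum degree that forces a perfect $H$-tiling in an $n$-vertex graph is $(1-1/\chi^*(H))n+O(1)$.
\end{thm}

If a bounded number of vertices may stay uncovered, then minimum degree $(1-1/\chicr(H))n$ suffices for every $H$, by a theorem of Shokoufandeh and Zhao~\cite{SZ}.

\subsection{Background}
An $r$-partite graph $G$ with classes $V_1,\ldots,V_r$ is \textit{balanced} if its classes have a common size, which we always denote by $n$. Its \textit{minimum bipartite degree} is
$$\bdelta_r(G)=\min_{i<j}\delta(G[V_i,V_j]).$$
We write $\Khk$ for the complete $k$-partite graph with $h$ vertices in each class.

Fischer~\cite{Fis} conjectured that $\bdelta_k(G)\geq(1-1/k)n$ forces a perfect $K_k$-tiling. A construction of Catlin~\cite{Cat} shows that this fails when $n$ is odd and divisible by $k$. The cases $k=3,4$ were settled for large $n$ in~\cite{MM,MSz}, and asymptotic versions were proved in~\cite{KM,LM}. Keevash and Mycroft~\cite{KM2} then showed that for large $n$ Catlin's graphs are the only counterexamples. Their theorem also covers hosts with more than $k$ classes.

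For general $H$, Martin and Skokan~\cite{MS} proved that $\bdelta_k(G)\geq(1-1/k+\gamma)n$ forces a perfect $\Khk$-tiling, and hence a perfect $H$-tiling, when $n$ is large and divisible by $h$. The correct coefficient was found subsequently.

\begin{thm}[Martin, Mycroft, Skokan~\cite{MMS}]\label{thm:MMS}
Let $H$ have $h$ vertices and chromatic number $k\geq3$, and let $\gamma>0$. If $n$ is large and divisible by $h$, then every balanced $k$-partite graph $G$ with $\bdelta_k(G)\geq(1-1/\chi^*(H)+\gamma)n$ has a perfect $H$-tiling.
\end{thm}

They also showed that $\bdelta_k(G)\geq(1-1/\chicr(H))n$ gives an $H$-tiling that misses $o(n)$ vertices.

Apart from cliques, constant error terms have been obtained for hosts with two or three classes. Zhao~\cite{Z} found the exact threshold for $K_h^2$. Bush and Zhao~\cite{BZ} proved the bipartite versions of Theorem~\ref{thm:KO} and of the Shokoufandeh--Zhao theorem. Hogenson, Martin and Zhao~\cite{HMZ} determined the threshold for $K_h^3$ to within $h$, and exactly when $6h$ divides $n$.

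\subsection{Main Results}
We remove the linear error term from Theorem~\ref{thm:MMS}. We also allow any number of classes, and we assume only the divisibility condition that is necessary.

\begin{thm}\label{thm:main}
Let $H$ be a graph and let $r\geq\chi(H)\geq2$. There is a constant $C=C(H,r)$ with the following property. If $K_n^r$ has a perfect $H$-tiling, then so does every balanced $r$-partite graph $G$ on $rn$ vertices with
$$\bdelta_r(G)\geq\left(1-\frac1{\chi^*(H)}\right)n+C.$$
If $r>\chi(H)$ or $\hcf(H)=1$, then the hypothesis on $K_n^r$ may be replaced by the hypothesis that $|V(H)|$ divides $rn$.
\end{thm}

The degree condition is best possible up to the value of $C$, for all $H$ and $r$. Our second result is the multipartite Shokoufandeh--Zhao theorem.

\begin{thm}\label{thm:almost}
Let $H$ be a graph and let $r\geq\chi(H)\geq2$. There is a constant $C=C(H,r)$ such that every balanced $r$-partite graph $G$ on $rn$ vertices with $\bdelta_r(G)\geq(1-1/\chicr(H))n$ has an $H$-tiling that misses at most $C$ vertices.
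\end{thm}

For the graph $\Khk$ considered in~\cite{MS}, the constant can be made explicit. For $h\mid n$, let $\bdelta(n,k,h)$ be the least $\delta$ such that every balanced $k$-partite graph $G$ on $kn$ vertices with $\bdelta_k(G)\geq\delta$ has a perfect $\Khk$-tiling.

\begin{thm}\label{thm:exact}
Fix $k\geq2$ and $h\geq1$. Let $n=hN$ be sufficiently large, and put $m=\lfloor N/k\rfloor$.
\begin{enumerate}[(a)]
\item If $k\mid N$ and $N$ is even, then $\bdelta(n,k,h)=\frac{k-1}{k}n+h-1$.
\item If $k\nmid N$, then $n-hm+h-2\leq\bdelta(n,k,h)\leq n-hm+h-1$. The upper bound is attained if $h(N-km)<k$.
\item If $k\mid N$ and $N$ is odd, then
$$\frac{k-1}{k}n+h-1+\left\lfloor\frac{h}{3k^3}\right\rfloor\leq\bdelta(n,k,h)\leq\frac{k-1}{k}n+2h-1.$$
\end{enumerate}
\end{thm}

This extends the theorem of~\cite{HMZ} from $k=3$ to all $k$. The term $\lfloor h/(3k^3)\rfloor$ is new also for $k=3$. It shows that for large $h$ the parity of $N$ really affects the threshold.

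Several ingredients of the proof come from earlier work. Splitting off almost independent sets, and correcting their sizes with stars, follows~\cite{KSS,KO,HMZ}. The multipartite picture of rows and blocks is that of~\cite{KM2}. Linear programming was applied to this problem in~\cite{MS}, and our Lemma~\ref{lem:LP} is a stability version of the Farkas argument in~\cite{MMS}. The absorbing method is due to R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}; we use it in the form developed by Lo and Markstr\"om~\cite{LM2} and Han~\cite{Han}.

\subsection{Structure of the Paper}
Section~\ref{sec:LP} contains the fractional tiling lemma. The upper bounds are proved in Section~\ref{sec:main}, with four supporting statements deferred to Section~\ref{sec:facts}. The lower bounds are in Section~\ref{sec:lower}, and Section~\ref{sec:conc} lists what remains open.

\section{Linear Programming}\label{sec:LP}
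In this section we fix integers $2\leq q\leq r$ and reals $0<\rho\leq\beta$ with $z:=(q-1)\beta+\rho\leq1$. A \textit{rooted clique} is a copy of $K_q$ with one vertex marked as its root. A rooted clique of weight $w$ places \textit{load} $\rho w$ on its root and load $\beta w$ on each of its other vertices. We write $[r]=\{1,\ldots,r\}$.

\begin{lem}\label{lem:LP}
For every $\eta\in(0,\beta/2]$ there is $\alpha>0$ such that the following holds. Let $R$ be an $r$-partite graph with classes $R_1,\ldots,R_r$ of size $z\nu$, where $\nu>0$ is real. Suppose that
\begin{enumerate}[(i)]
\item every vertex has at most $(\beta+\alpha)\nu$ non-neighbors in each other class, and
\item for every $p\in[q-1]$, any sets $Y_i\subseteq R_i$, $i\in[r]$, of size at least $(p\beta-\eta)\nu$ together span a $K_{p+1}$.
\end{enumerate}
Then the rooted cliques of $R$ can be given nonnegative weights so that every vertex has total load $1$ and, for each $i$, the cliques rooted in $R_i$ have total weight $\nu$.
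\end{lem}

\begin{pf}
We take $\alpha<\rho/(2q)$. Suppose that no such weights exist. By Farkas' Lemma~\cite[Corollary 7.1d]{Sch}, there are reals $x(v)$, $v\in V(R)$, and $y_1,\ldots,y_r$ such that
\begin{equation}\label{eq:dual1}
\rho x(u)+\beta\sum_{v\in K-u}x(v)+y_i\geq0\quad\text{for every clique $K$ with root $u\in R_i$,}
\end{equation}
\begin{equation}\label{eq:dual2}
\sum_vx(v)+\nu\sum_iy_i<0.
\end{equation}
For $0\leq t<z$, let $x_i(t)$ be the $(\lfloor t\nu\rfloor+1)$-th smallest value of $x$ on $R_i$. Put $x_{i,p}=x_i((p-1)(\beta+\alpha))$ for $p\in[q]$. Put $w_p=\beta$ for $p<q$, and $w_q=\rho$.

By (i), any $p-1$ vertices outside $R_i$ have a common neighbor $v\in R_i$ with $x(v)\leq x_{i,p}$. We call this the \textit{greedy choice}. Given a sequence $c=(c_1,\ldots,c_q)$ of distinct indices, make greedy choices in $R_{c_1},\ldots,R_{c_q}$ and root the resulting clique at its last vertex. Then (\ref{eq:dual1}) gives
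$$\psi(c):=\sum_{p=1}^qw_px_{c_p,p}+y_{c_q}\geq0.$$
Define the nonnegative quantities
$$S=\sum_c\psi(c),\qquad E=\sum_i\sum_{p<q}\bigl(x_i(p\beta-\eta)-x_{i,p}\bigr),\qquad J=\sum_i(x_{i,q}-x_{i,1}).$$

Consider the interval of length $w_p$ that starts at $(p-1)\beta$. There $x_i(t)\geq x_{i,p}$, except on an initial piece of length $(p-1)\alpha$, where $x_i(t)\geq x_{i,1}$. If $p<q$, then $x_i(t)\geq x_i(p\beta-\eta)$ on the final piece of length $\eta$. Since $\sum_{v\in R_i}x(v)=\nu\int_0^zx_i(t)\,dt$, inequality (\ref{eq:dual2}) yields
\begin{equation}\label{eq:SEJ}
0>\sum_i\Bigl(\sum_pw_px_{i,p}+y_i\Bigr)+\eta E-q^2\alpha J\geq r^{-q}S+\eta E-q^2\alpha J.
\end{equation}
The last step holds because the sum over $i$ is $r$ times the average of $\psi$.

Put $\Theta=S+E$. We prove by induction on $p$ that $x_{i,p}-x_{i,1}\leq C_p\Theta$ for all $i$, where $C_p$ does not depend on $\alpha$. Then $J\leq rC_q\Theta$, which contradicts (\ref{eq:SEJ}) for small $\alpha$.

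Take $C_1=0$, and assume the bound for some $p<q$. Call a clique \textit{$\lambda$-low} if $x(v)\leq x_{i,1}+\lambda$ for each of its vertices $v$, where $R_i$ is the class of $v$. We claim that
\begin{equation}\label{eq:low}
\text{if a $\lambda$-low $K_{p+1}$ meets $R_i$, then}\quad x_{i,p+1}-x_{i,1}\leq(S+\lambda)/\rho.
\end{equation}
Indeed, list its classes as $c_1,\ldots,c_{p+1}$ with $c_{p+1}=i$. Extend it by greedy choices to a $K_q$ rooted at the last vertex. Then (\ref{eq:dual1}) gives $0\leq\psi(c)+\lambda-w_{p+1}(x_{i,p+1}-x_{i,1})$, which implies (\ref{eq:low}).

Apply (ii) to the sets $Y_i=\{v\in R_i:x(v)\leq x_i(p\beta-\eta)\}$. The clique obtained is $(C_p+1)\Theta$-low. By (\ref{eq:low}), some index $j$ satisfies $x_{j,p+1}-x_{j,1}\leq C'\Theta$, where $C'=(C_p+2)/\rho$. For any $i\neq j$, greedy choices that start in $R_i$ and end in $R_j$ produce a $C'\Theta$-low $K_{p+1}$. By (\ref{eq:low}) again, we may take $C_{p+1}=(C'+1)/\rho$.
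\end{pf}

\section{Proofs of the Upper Bounds}\label{sec:main}
Fix integers $r\geq k\geq2$ and $1\leq a\leq b$. Let $B$ be the complete $k$-partite graph with one \textit{root side} of size $a$ and $k-1$ further \textit{sides} of size $b$. Put
$$f=a+(k-1)b,\qquad\beta=b/f,\qquad\rho=a/f.$$
We construct $B$-tilings first, and return to $H$ in Section~\ref{sec:deduce}.

Throughout, $G$ runs through an infinite sequence of balanced $r$-partite graphs with vertex set $V=V_1\cup\cdots\cup V_r$, such that $n\to\infty$ and
\begin{equation}\label{eq:deg}
\bdelta_r(G)\geq(1-\beta)n.
\end{equation}
Asymptotic notation refers to this sequence and is uniform over all choices of vertices. ``Almost all'' means all but a proportion $o(1)$. We pass to subsequences freely, so we may assume that each of finitely many given nonnegative quantities is either $o(1)$ or $\Omega(1)$. Two sets in different classes are \textit{sparse} if there are $o(n^2)$ edges between them, and \textit{joined} if there are $o(n^2)$ non-edges between them.

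We use two counting tools. By (\ref{eq:deg}), any $j$ vertices outside $V_i$ have at least $|Y|-j\beta n$ common neighbors in a set $Y\subseteq V_i$; this lets us count cliques greedily. The second tool is \textit{supersaturation}~\cite{ES}: a $t$-partite $t$-uniform hypergraph with $O(n)$ vertices and $\Omega(n^t)$ edges contains $\Omega(n^{a_1+\cdots+a_t})$ complete $t$-partite subhypergraphs with prescribed constant class sizes $a_1,\ldots,a_t$.

\subsection{Finding the sparse rows}
A \textit{sparse row} consists of pairwise sparse sets $A_i\subseteq V_i$, $i\in[r]$, each of size $(\beta+o(1))n$. Let $s\leq k-1$ be maximal such that, along some subsequence, $G$ has $s$ disjoint sparse rows $A^1,\ldots,A^s$. Pass to that subsequence and put
$$q=k-s,\qquad z=(q-1)\beta+\rho,\qquad Z_i=V_i\setminus\bigcup_jA_i^j,\qquad Z=\bigcup_iZ_i.$$
Then $|Z_i|=(z+o(1))n$. The sets $A_i^j$ and $Z_i$ are called \textit{blocks}. By (\ref{eq:deg}), the block $A_i^j$ is joined to $V_c\setminus A_c^j$ for every $c\neq i$.

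If $q\geq2$, then $Z$ contains no sparse row along any subsequence. This forces many cliques.

\begin{fact}\label{fact:cliques}
Let $q\geq2$ and $1\leq p<r$. Any sets $Y_i\subseteq Z_i$, $i\in[r]$, of size at least $(p\beta-o(1))n$ span $\Omega(n^{p+1})$ copies of $K_{p+1}$. If $p\geq2$, then each $Y_i$ meets $\Omega(n^{p+1})$ of these copies.
\end{fact}

\subsection{Partitioning the blocks}
We divide the blocks into \textit{parts}. Each $A_i^j$ is one part, and so is each $Z_i$ if $q=1$. Suppose $q\geq2$. For $u,u'\in Z_i$, let $\lambda(u,u')$ be the number of copies of $K_{q-1}$ in $Z\cap N(u)\cap N(u')$. The parts of $Z_i$ are given by the next fact.

\begin{fact}\label{fact:parts}
Along a subsequence, each $Z_i$ has a partition into a fixed number of parts of size $\Omega(n)$ with the following properties, for some constants $\xi,t_0>0$.
\begin{enumerate}[(a)]
\item The sum of $\lambda(u,u')$ over all pairs in different parts of $Z_i$ is $o(n^{q+1})$.
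\item If $u,u'$ lie in the same part, then for some $t\leq t_0$ that part contains $\Omega(n^{t-1})$ sequences $u=u_0,\ldots,u_t=u'$ with $\lambda(u_{j-1},u_j)\geq\xi n^{q-1}$ for all $j$.
\end{enumerate}
\end{fact}

When $a=b$, we can describe the parts completely.

\begin{fact}\label{fact:split}
Suppose that $a=b$ and that $Z_i$ has more than one part. Then $q=2$, and $Z_i$ has exactly two parts $U$ and $W$, both of size $(\beta+o(1))n$. For each $c\neq i$ there is a partition $Z_c=U^c\cup W^c$ into sets of size $(\beta+o(1))n$ such that $(U,U^c)$ and $(W,W^c)$ are sparse, while $(U,W^c)$ and $(W,U^c)$ are joined. Each of $U^c$ and $W^c$ lies in a single part, apart from $o(n)$ vertices.
\end{fact}

In the situation of Fact~\ref{fact:split} we say that $V_i$ is \textit{split}. The following parts $P\subseteq V_i$ are called \textit{rigid}. Each has an \textit{opposite set} $P^c\subseteq V_c$ for every $c\neq i$.
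\begin{itemize}
\item The blocks $A_i^j$, with opposite sets $A_c^j$.
\item The block $Z_i$ when $a=b$ and $q=1$, with opposite sets $Z_c$.
\item The parts $U,W$ of a split class, with opposite sets $U^c,W^c$.
\end{itemize}
Rigid parts and opposite sets have size $(\beta+o(1))n$. Different rigid parts of one class have disjoint opposite sets, and $P$ is joined to $V_c\setminus P^c$. We call the class $V_i$ \textit{rigid} if all its parts are rigid; it then has exactly $k$ parts.

By Markov's inequality we can choose a set $V_0$ of $o(n)$ vertices so that the remaining vertices, called \textit{ordinary}, satisfy the following for every rigid part $P\subseteq V_i$ and every $c\neq i$.
\begin{enumerate}[(P1)]
\item Each ordinary vertex of $P$ has $o(n)$ non-neighbors in $V_c\setminus P^c$, and each ordinary vertex of $V_c\setminus P^c$ has $o(n)$ non-neighbors in $P$.
\item If $P\neq Z_i$, then each ordinary vertex of $P$ has $o(n)$ neighbors in $P^c$.
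\item The ordinary vertices of $P^c$ lie in one part.
\end{enumerate}

\subsection{Completing a tiling}
The \textit{vector} of a set $X\subseteq V$ is $\vi(X)=(|X\cap P|)_P$, indexed by the parts. Its \textit{block vector} $\pi(\vi(X))$ is obtained by adding the entries within each block. The unit vector of a part or block $P$ is $\ve_P$.

A \textit{tile} is a copy of $B$ on ordinary vertices whose sides lie in $k$ different classes, with one non-root side in each row $A^j$ and the other $q$ sides in $Z$. A \textit{core} is a copy, on ordinary vertices of $Z$ and with its sides in different classes, of the graph obtained from $B$ by deleting $s$ non-root sides. By (P1), a core extends to a tile in $\Omega(n^{sb})$ ways, for any assignment of distinct unused classes to the rows.

Let $\Gamma$ be the set of vectors that are shared by $\Omega(n^f)$ tiles, and let $\Lambda$ be the lattice generated by $\Gamma$. A tile is \textit{good} if its vector is in $\Lambda$. A core is \textit{frequent} if $\Omega(n^{f-sb})$ cores share its vector. Almost all tiles are good, almost all cores are frequent, and every extension of a frequent core is good.

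Each block vector allowed by the definition of a tile is attained by $\Omega(n^f)$ good tiles, by greedy counting and supersaturation. Let $\ess$ be the real span of these block vectors. Their sum is a positive multiple of the vector $\vp$ that has entry $\beta$ at each $A_i^j$ and entry $z$ at each $Z_i$. In particular, $\vp\in\ess$.

\begin{lem}\label{lem:near}
There is $\gamma>0$ with the following property. If $|X|\leq\gamma n$ and the block vector of $V\setminus X$ is within $o(n)$ of $\ess$, then $G-X$ has a tiling by good tiles that misses $o(n)$ vertices.
\end{lem}

\begin{pf}
If $q\geq2$, then there is $\eta\in(0,\beta/2]$ such that, for large $n$ and $p\in[q-1]$, any sets $Y_i\subseteq Z_i$ of size at least $(p\beta-2\eta)n$ span at least $\eta n^{p+1}$ copies of $K_{p+1}$. Otherwise a diagonal subsequence would contradict Fact~\ref{fact:cliques}. Take $\alpha$ from Lemma~\ref{lem:LP}, and let $\gamma$ be sufficiently small in terms of $\alpha$, $\eta$ and the constants fixed so far.

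Discard $V_0$. The block vector of the remaining vertices of $G-X$ can be written as $n\vp+\sum_\tau\kappa_\tau\tau+o(n)$, where $\tau$ runs over the block vectors of tiles and $|\kappa_\tau|=O(\gamma n)$. Adding a common amount to all $\kappa_\tau$ changes the sum by a multiple of $\vp$. So we may rewrite the vector as $n'\vp+\sum_\tau\kappa_\tau\tau+o(n)$, with $0\leq\kappa_\tau=O(\gamma n)$ and $n'=(1-O(\gamma))n$. Greedily remove $\lfloor\kappa_\tau\rfloor$ good tiles of each type $\tau$. After discarding $o(n)$ more vertices and adjusting $n'$ by $o(n)$, each $Z_i$ has exactly $zn'$ vertices left and each $A_i^j$ has $\beta n'+o(n)$.

Fix a small $\eps'>0$. We claim that there are disjoint frequent cores and a number $M$, with $(1-2\eps')n'\leq fM\leq(1-\eps')n'$, such that each class contains the root sides of $M+O(1)$ cores and non-root sides of $(q-1)M+O(1)$ cores. This is trivial for $q=1$.

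For $q\geq2$, choose constants $\eps\ll d\ll\alpha,\eta,\eps'$ and apply the multipartite degree form of the Regularity Lemma (see~\cite{KS,MS}) to what is left of $Z$. It discards at most $\eps zn'$ vertices from each class and divides the rest into $\ell=O(1)$ clusters of a common size $L$. It also deletes at most $(d+\eps)zn'$ edges from each vertex to each class, so that every pair of clusters becomes $\eps$-regular with density $0$ or more than $d$. Let $R$ be the graph on the clusters formed by the pairs of positive density, and put $\nu=\ell/z$.

Condition (i) of Lemma~\ref{lem:LP} holds by (\ref{eq:deg}), as $\gamma,d\ll\alpha$. Condition (ii) holds because the deleted edges lie in only $O(dn^{p+1})$ copies of $K_{p+1}$. Let $w$ be the resulting weights. For each rooted clique $K$ of $R$, take $\lfloor(1-\eps')w(K)L/f\rfloor$ disjoint cores with their sides in the clusters of $K$ and the root side in the root of $K$. At every step each cluster has at least $\eps'L$ unused vertices. So, by the counting lemma for regular pairs, there are $\Omega(n^{f-sb})$ choices, and we can choose a frequent core. This proves the claim with $M=(1-\eps')\nu L/f$.

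Suppose $s\geq1$. Among the cores that occupy a given set of classes, distribute the possible assignments of unused classes to the rows as evenly as possible. Each class is avoided by $(r-q)M+O(1)$ cores, so each $A_i^j$ is asked for $M+O(1)$ sides. This leaves $\Omega(n)$ of its vertices spare, so (P1) lets us extend the cores greedily to disjoint good tiles.

In all cases $O(\eps'n)$ vertices stay uncovered, and $\eps'$ was arbitrary.
\end{pf}

A standard absorbing argument, given in Section~\ref{sec:facts}, turns this into an exact statement.

\begin{lem}[Completion Lemma]\label{lem:complete}
If $V_0\subseteq X$, $|X|=o(n)$ and $\vi(V\setminus X)\in\Lambda$, then $G-X$ has a perfect $B$-tiling.
\end{lem}

\begin{lem}\label{lem:span}
There is a positive integer $D_1$ such that $\Lambda$ contains every vector $\mathbf v$ whose entries are divisible by $D_1$ and which satisfies $\pi(\mathbf v)\in\ess$.
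\end{lem}

\begin{pf}
Let $U,W$ be two parts of $Z_i$. For a small constant $\gamma'>0$, choose a set $X$ with block vector $\gamma'n\vp+O(1)$ and $X\cap Z_i\subseteq U$. Form $X'$ by replacing $X\cap Z_i$ with a subset of $W$ of the same size. By Lemma~\ref{lem:near}, both $\vi(V\setminus X)$ and $\vi(V\setminus X')$ are within $o(n)$ of the real span of $\Lambda$. Hence $\ve_U-\ve_W$ lies in this span, and so the span equals $\pi^{-1}(\ess)$. Finally, $\Lambda$ has finite index in the group of integer points of its span.
\end{pf}

\subsection{Inserting vertices}\label{sec:insert}
It remains to cover $V_0$ and to bring the vector of the uncovered set into $\Lambda$. Put $\theta=\rho/(4(b+1)rk)$.

A vertex $v\in V_i$ is \textit{tied} to a rigid part $P\subseteq V_i$ if it has fewer than $\theta n$ neighbors in each opposite set of $P$. Let $\widehat P$ be the set of vertices tied to $P$. By (\ref{eq:deg}), a vertex is tied to at most one part, and a vertex of $\widehat P$ has at most $(\theta+o(1))n$ non-neighbors in $V_c\setminus P^c$. By (P1) and (P2), we have $\widehat P\subseteq P\cup V_0$, and $P\setminus V_0\subseteq\widehat P$ unless $P=Z_i$. A \textit{star} consists of a \textit{center} $v\in\widehat P$ and $b$ ordinary neighbors of $v$ in one set $P^c$, called its \textit{leaves}.

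An \textit{insertion} of $v\in V_i$ into a part $P\subseteq V_i$ is a copy $T$ of $B$ that contains $v$, has all its other vertices ordinary, and satisfies
$$\vi(T-v)+\ve_P\in\Lambda.$$
We say that $v$ \textit{can join} $P$ if there is an insertion that avoids any prescribed set of $o(n)$ other vertices. When $v$ is the center of a given star, the insertion is allowed to use the leaves.

\begin{lem}[Insertion Lemma]\label{lem:insert}
Let $v\in V_i$.
\begin{enumerate}[(a)]
\item If $v$ is tied to $P$, then $v$ can join $P$.
\item If $v$ is untied, then $v$ can join some part of $Z_i$. If $v$ is the center of a star, then $v$ can join every part of $Z_i$.
\item If $V_i$ is rigid and $v$ is untied or is the center of a star, then $v$ can join every part of $Z_i$ and, when $q=1$, every part of $V_i$.
\end{enumerate}
\end{lem}

\begin{pf}
Let $P$ be the part to be joined. If $v$ is tied to $P$, we ignore any star. Call $c\neq i$ \textit{available} for a rigid part $Q\subseteq V_i$ if $v$ has at least $\theta n$ neighbors in $Q^c$, or if the star has its leaves in $Q^c$. In all cases of the lemma, each rigid $Q\neq P$ has an available index. By (\ref{eq:deg}), each $c\neq i$ is available for all rigid parts of $V_i$ but at most one. There are at most $k-1\leq r-1$ rigid parts $Q\neq P$, so Hall's theorem gives them distinct available indices $c(Q)$.

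Below, the side of $B$ placed in $Q^{c(Q)}$ consists of the leaves if $v\in\widehat Q$, and of $b$ ordinary neighbors of $v$ otherwise. In making the other choices we avoid the prescribed set and the $o(n)$ non-neighbors of the leaves allowed by (P1).

\textit{Case 1: $V_i$ is rigid, and $q=1$ or $P\subseteq Z_i$.} The set $P$ and the $k-1$ sets $Q^{c(Q)}$ are pairwise joined, in the strong sense of (P1). Take $v$ and $b-1$ ordinary vertices of $P$ as one side, and greedily take one side in each $Q^{c(Q)}$. By (P3), the vector $\vi(T-v)+\ve_P$ is shared by $\Omega(n^f)$ tiles.

\textit{Case 2: $P=A_i^j$ and $v\in\widehat P$.} Since $\theta<\rho$, greedy counting gives $\Omega(n^q)$ copies of $K_q$ in $Z\cap N(v)$. Hence $N(v)$ contains a frequent core. Extend it to a tile with one side in $P$ and all other sides in $N(v)$. Replace one vertex of the side in $P$ by $v$.

\textit{Case 3: $V_i$ is not rigid and $P\subseteq Z_i$.} The rigid parts of $V_i$ are the $s$ blocks $A_i^j$. Choose $q-1$ indices different from $i$ and from all $c(Q)$. We find $\Omega(n^q)$ copies of $K_q$ in $Z$ that have one vertex $u$ in $P$ and their other vertices in $N(v)$, in the chosen classes.

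If $v$ is untied, we choose $u\in Z_i$ last. Each vertex then has at least $(\rho-o(1))n$ choices, and we let $P$ be the part in which $u$ lies most often. If $v$ is a center, we choose $u\in P$ first, and each later vertex has at least $(\rho-\theta-o(1))n$ choices.

By supersaturation there is a frequent core with one side in $P$ and its other sides in $N(v)$, in the chosen classes. Add a side in each $Q^{c(Q)}$, and replace one vertex of the side in $P$ by $v$.
\end{pf}

The next lemma is where the exact degree condition is used.

\begin{lem}[Star Lemma]\label{lem:stars}
Let $\mu=(\beta+o(1))n$ be an integer with $\bdelta_r(G)\geq n-\mu+b-1$, and let $|X|=o(n)$. For each rigid part $P$, let $S(P)\subseteq\widehat P$ and $e(P)=\max\{|S(P)|-\mu,0\}$. Then there are disjoint stars with leaves outside $X$ such that exactly $e(P)$ of them have their center in $S(P)$, for each $P$.
\end{lem}

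\begin{pf}
Each $e(P)$ is $o(n)$. We choose the stars greedily, treating the parts in increasing order of $e(P)$. Suppose that we need a star for $P$, and put $e=e(P)\geq1$. At most $(b+1)rke$ vertices have been used so far.

Let $Y$ be the set of unused ordinary vertices outside $X$ in some opposite set of $P$. Each vertex of $Y$ has at least $e+b-1$ neighbors in $S(P)$, and each vertex of $S(P)$ has fewer than $\theta n$ neighbors in $Y$. So the number of edges between $Y$ and the unused vertices of $S(P)$ is at least
$$(e+b-1)(\beta-o(1))n-(b+1)rke\theta n>(b-1)|S(P)|.$$
Thus some unused vertex of $S(P)$ has $b$ neighbors in $Y$.
\end{pf}

We use these lemmas as follows. Suppose that every vertex outside a bounded set $X$ is \textit{assigned} to a part of its own class. Call such a vertex \textit{displaced} if it lies in $V_0$ or is assigned to a part that does not contain it. Suppose that only $o(n)$ vertices are displaced and that each can join its assigned part. Suppose also that the stars needed for this are disjoint, with no leaf displaced or in $X$. Then we can greedily cover the displaced vertices by disjoint insertions in $G-X$, one for each. By the definition of an insertion, the set $V'$ of vertices of $G-X$ that stay uncovered satisfies
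\begin{equation}\label{eq:assign}
\vi(V')\equiv(\text{number of vertices assigned to }P)_P\pmod\Lambda.
\end{equation}

\subsection{Tiling with equal sides}
\begin{prop}\label{prop:equal}
Let $a=b$. Let $m$ be an integer with $n=kbm+O(1)$ and $\bdelta_r(G)\geq n-bm+b-1$. Suppose that either
\begin{enumerate}[(i)]
\item $m$ is even and $n=kbm$, or
\item $r=k$, $b\mid n$ and $n/b\geq2\lceil km/2\rceil$.
\end{enumerate}
Then, along a subsequence, $G$ has a perfect $B$-tiling.
\end{prop}

\begin{pf}
Here $\beta=1/k$, and (\ref{eq:deg}) holds. We first construct a \textit{target} $\vt\in\Lambda$ whose entries sum to $n$ in each class, and which satisfies $bm\leq\vt(P)\leq bm+O(1)$ for each rigid part $P$.

Let $\vu$ have entry $b$ at each rigid part and entry $qb$ at each non-rigid part. For $l\in[r]$, consider the pattern with sides in $Z_{l+1},\ldots,Z_{l+q}$ and in $A^j_{l+q+j}$ for $j\in[s]$, with lower indices taken modulo $r$. If $q\neq2$, then every block is a part. The $r$ patterns then give members of $\Gamma$ whose sum is $\vu$.

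Let $q=2$. For any $i\neq c$ there are parts $P,P'$ with union $Z_i$ and parts $Q,Q'$ with union $Z_c$ such that each of $(P,Q)$ and $(P',Q')$ spans $\Omega(n^2)$ edges. This is clear if neither class is split, and follows from Fact~\ref{fact:split} otherwise. We call these two pairs a \textit{double edge}. Using each pattern twice, along a double edge, expresses $2\vu$ as a sum of $2r$ members of $\Gamma$. So for every $q$ we may take $\vt=m\vu$ in case (i).

In case (ii) we also need a sum of at most $2\lceil k/2\rceil$ members of $\Gamma$ that is at least $b$ at every rigid part. For $q\neq2$, take $\vu$. For $q=2$, take double edges on the pairs of classes $\{1,2\},\{3,4\},\ldots$. If $k$ is odd, add two more pairs of parts that span $\Omega(n^2)$ edges each, one from $Z_k$ to $Z_1$ and one from $Z_k$ to $Z_2$, which together use all parts of $Z_k$. We now have $2\lceil k/2\rceil$ pairs of parts.

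Each pair avoids exactly $s=k-2$ classes, and each class is avoided by at least $s$ pairs. If $s\geq1$, form the bipartite graph that joins each pair to the classes it avoids. Split each class into vertices of degree at most $s$, one of them of degree exactly $s$, and apply K\"onig's edge-coloring theorem with the $s$ rows as colors. This extends the pairs to members of $\Gamma$ that together use every block $A_i^j$, as required.

Take this sum if $m$ is odd, and add $\lfloor m/2\rfloor$ copies of $2\vu$. At most $2\lceil km/2\rceil$ members of $\Gamma$ have been used. Adding arbitrary members until there are $n/b$ gives $\vt$.

Next we assign the vertices. Take the stars of Lemma~\ref{lem:stars} with $\mu=bm$ and $S(P)=\widehat P$. Call a vertex \textit{loose} if it is untied or is one of the centers. Assign every other vertex to the part to which it is tied. A rigid part $P$ receives $\min\{|\widehat P|,bm\}$ vertices in this way. It falls short of $\vt(P)$ by some $d(P)\geq0$, and $d(P)=o(n)$ unless $P=Z_i$. A rigid class contains exactly $\sum_Pd(P)$ loose vertices, where the sum is over its parts. In what follows we decide where the untied vertices go before choosing the stars, so that no leaf is displaced.

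If $q=1$, assign $d(P)$ loose vertices to each part $P$. Only $o(n)$ vertices are displaced, and Lemma~\ref{lem:insert} applies to them. By (\ref{eq:assign}) we get $\vi(V')\equiv\vt\equiv0$, and Lemma~\ref{lem:complete} finishes the proof.

Now let $q\geq2$. If $s\geq1$, then Fact~\ref{fact:cliques} with $p=q$ gives a part $U_i$ of $Z_i$ that meets $\Omega(n^{q+1})$ copies of $K_{q+1}$ in $Z$. If $s=0$, let $U_i$ be any part of $Z_i$. For each $j\in[s]$, supersaturation and (P1) give $\Omega(n^f)$ copies of $B$ on ordinary vertices of the following form. One side consists of a vertex of $U_i$ and $b-1$ vertices of $A_i^j$, another $q$ sides form a frequent core, and the remaining sides lie one in each of the other rows. Each such copy $T$ satisfies
\begin{equation}\label{eq:move}
\vi(T)\equiv\ve_{U_i}-\ve_{A_i^j}\pmod\Lambda.
\end{equation}

If $V_i$ is split and $W_i$ is the other part of $Z_i$, assign $d(W_i)$ loose vertices to $W_i$. Assign all remaining loose vertices of $V_i$ to $U_i$. Again only $o(n)$ vertices are displaced, and Lemma~\ref{lem:insert} applies to them. By (\ref{eq:assign}),
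$$\vi(V')\equiv\vt+\sum_{i,j}d(A_i^j)\bigl(\ve_{U_i}-\ve_{A_i^j}\bigr)\pmod\Lambda.$$
For all $i$ and $j$, remove from $V'$ a further $d(A_i^j)$ disjoint copies of type (\ref{eq:move}). Lemma~\ref{lem:complete} tiles the rest.
\end{pf}

\subsection{Tiling with a small root side}
\begin{prop}\label{prop:unequal}
Let $a<b$ and suppose that $\bdelta_r(G)-(1-\beta)n\to\infty$. Along a subsequence there are a constant $D$ and a partition $\mathcal Q$ of $V$, refining the classes into a fixed number of sets of size $\Omega(n)$, with the following property. If a bounded set $X$ meets all classes equally and $|Q\setminus X|$ is divisible by $D$ for every $Q\in\mathcal Q$, then $G-X$ has a perfect $B$-tiling.
\end{prop}

\begin{pf}
Now the rigid parts are just the blocks $A_i^j$. Assign each tied vertex to the block to which it is tied, and each ordinary untied vertex to its own part. Assign each other vertex to a part of $Z$ that it can join by Lemma~\ref{lem:insert}(b). Let $\mathcal Q$ be the partition given by this assignment. Put $D_2=(b^2-a^2)D_1$ and $D=fD_2$, with $D_1$ from Lemma~\ref{lem:span}.

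Given $X$, let $n'$ be the class size of $G-X$. Then $\mu=\beta n'$ is divisible by $D_2$. Apply Lemma~\ref{lem:stars} with $S(P)=\widehat P\setminus X$, and reassign all centers in $V_i$ to one fixed part of $Z_i$. The vector $\mathbf v$ of the numbers of vertices of $G-X$ assigned to the parts now has all its entries divisible by $D_2$. Moreover,
$$\pi(\mathbf v)=n'\vp+\sum_{i,j}d_{ij}\bigl(\ve_{Z_i}-\ve_{A_i^j}\bigr),$$
where each $d_{ij}$ is a nonnegative multiple of $D_2$ and is $o(n)$. Cover the displaced vertices, so that $\vi(V')\equiv\mathbf v$ by (\ref{eq:assign}).

Fix $i$ and $j$, and choose $c\neq i$. Consider copies of $B$ on ordinary vertices that are placed like tiles, except that the side in row $A^j$ is the root side. By greedy counting, supersaturation and the pigeonhole principle, there are vectors $\mathbf g_1$ and $\mathbf g_2$, each shared by $\Omega(n^f)$ such copies, with the following shapes. For $\mathbf g_1$ the root side is in $A_c^j$ and some side is in $Z_i$. For $\mathbf g_2$ the root side is in $A_i^j$ and some side is in $Z_c$. Comparing these with tiles, we see that modulo $\ess$,
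$$\pi(\mathbf g_1)\equiv(b-a)(\ve_{Z_i}-\ve_{A_c^j}),\qquad\pi(\mathbf g_2)\equiv(b-a)(\ve_{Z_c}-\ve_{A_i^j}).$$
Exchanging the classes of two sides of a tile shows that
$$a(\ve_{Z_i}-\ve_{Z_c})+b(\ve_{A_c^j}-\ve_{A_i^j})\in\ess.$$
It follows that
$$\pi(b\mathbf g_1+a\mathbf g_2)\equiv(b^2-a^2)(\ve_{Z_i}-\ve_{A_i^j})\pmod\ess.$$

For all $i$ and $j$, remove from $V'$ disjoint copies of $B$ as follows: $bd_{ij}/(b^2-a^2)$ copies with vector $\mathbf g_1$, and $ad_{ij}/(b^2-a^2)$ copies with vector $\mathbf g_2$. Both numbers are multiples of $D_1$. Subtracting the vectors of all these copies from $\mathbf v$ therefore leaves a vector to which Lemma~\ref{lem:span} applies. So the uncovered set has its vector in $\Lambda$, and Lemma~\ref{lem:complete} tiles it.
\end{pf}

\subsection{Returning to $H$}\label{sec:deduce}
Let $H$ have $h$ vertices and chromatic number $k$. By rotating color classes, $H$ perfectly tiles $B$ for each of the following two choices:
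\begin{align}
&a=b=h,&&\text{for which }\beta=1/k;\label{eq:B1}\\
&a=(k-1)\sigma(H),\quad b=h-\sigma(H),&&\text{for which }\beta=1/\chicr(H).\label{eq:B2}
\end{align}
The divisibility conditions in the two propositions are arranged by the next lemma. In it, vectors are taken with respect to the partition $\mathcal Q$.

\begin{lem}\label{lem:residue}
Let $\mathcal Q$ refine the classes into a fixed number of sets. Let $\Gamma'$ be a fixed set of vectors, each shared by $\Omega(n^h)$ copies of $H$. Suppose that the vector of $V$ is an integer combination of $\Gamma'$, and that the set of $r$-tuples of class sums of members of $\Gamma'$ is invariant under permuting the classes. Then for every $D$, along a subsequence, $G$ has an $H$-tiling of bounded size whose vertex set $X$ meets all classes equally and satisfies $D\mid|Q\setminus X|$ for all $Q\in\mathcal Q$.
\end{lem}

\begin{pf}
Pass to a subsequence on which each $|Q|$ is constant modulo $D$, and let $\mathbf w_0$ be the vector of $V$ in its first graph. By the symmetry assumption, some combination $\mathbf w$ of $\Gamma'$ with all coefficients positive integers has equal class sums. For a large constant $C'$, the vector $\mathbf w_0+C'D\mathbf w$ is a nonnegative integer combination of $\Gamma'$. Realize this combination greedily by disjoint copies of $H$.
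\end{pf}

\begin{pfcite}{Theorem~\ref{thm:main}}
Suppose that the theorem fails for every $C$. Then there is a sequence of counterexamples with $\bdelta_r(G)-(1-1/\chi^*(H))n\to\infty$, and necessarily $n\to\infty$.

\textit{Case 1: $\hcf(H)\neq1$.} Use (\ref{eq:B1}), and let $\mathcal Q$ consist of the classes. Any $k$ classes span $\Omega(n^k)$ cliques. So we may put into $\Gamma'$ the vector of every placement of the color classes of a proper $k$-coloring of $H$ into $k$ different classes. If $r=k$, then $(n,\ldots,n)$ is a combination of these vectors by the hypothesis on $K_n^r$.

If $r>k$, we also put into $\Gamma'$ the vectors obtained by moving one vertex of $H$ to an unused class. To justify this, take distinct $i,i',c$, and choose $u\in V_i$ and $u'\in V_{i'}$ at random. Each vertex of $V_c$ is adjacent to both with probability at least $(1-\beta)^2$. So $\Omega(n^2)$ pairs $(u,u')$ have at least $(1-2\beta+\beta^2/2)n$ common neighbors in $V_c$. For such a pair we can greedily build $\Omega(n^{k-1})$ copies of $K_{k-1}$ in $N(u)\cap N(u')$, on any $k-1$ other classes ending with $V_c$; the last vertex has at least $\beta^2n/2$ choices. Supersaturation now gives the required copies of $H$. Differences of members of $\Gamma'$ include all $\ve_{V_i}-\ve_{V_{i'}}$. So $(n,\ldots,n)$ is an integer combination of $\Gamma'$, because $h\mid rn$.

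Apply Lemma~\ref{lem:residue} with $D=2kh$, and then apply Proposition~\ref{prop:equal}(i) to $G-X$. This gives a perfect $H$-tiling, a contradiction.

\textit{Case 2: $\hcf(H)=1$.} Use (\ref{eq:B2}), where now $a<b$, and take $\mathcal Q$ and $D$ from Proposition~\ref{prop:unequal}. Call a $k$-tuple of sets of $\mathcal Q$ \textit{dense} if it spans $\Omega(n^k)$ copies of $K_k$. Since $(k-1)\beta<1$, any $k$ classes contain a dense tuple, and every set of $\mathcal Q$ lies in one. Let $\Gamma'$ consist of the vectors obtained by placing each component of $H$, along a proper coloring with at most $k$ colors, into some dense tuple. It suffices to show that the lattice $\Lambda'$ generated by $\Gamma'$ contains $\ve_Q-\ve_{Q'}$ for all $Q,Q'\in\mathcal Q$. Indeed, $h\mid rn$ then implies that Lemma~\ref{lem:residue} applies, and Proposition~\ref{prop:unequal} gives a contradiction.

Let $k\geq3$. If $Q$ and $Q'$ lie in a common dense tuple, then exchanging two color classes of sizes $x$ and $y$ gives $(x-y)(\ve_Q-\ve_{Q'})\in\Lambda'$. As $\hcf_\chi(H)=1$, we get $\ve_Q-\ve_{Q'}\in\Lambda'$. For arbitrary $Q$ and $Q'$, choose a class that contains neither. Since $\beta<1/2$, some set $Q''$ in this class sends $\Omega(n^2)$ edges to each of $Q$ and $Q'$. Every edge lies in $\Omega(n^{k-2})$ copies of $K_k$, so $Q''$ shares a dense tuple with each of them.

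Let $k=2$. For each component of $H$ take the difference between the sizes of its two color classes, and let $g$ be the greatest common divisor of these differences. As observed in~\cite{BZ}, $g=1$: it divides $\hcf_\chi(H)\leq2$, and $g=2$ would give every component even order. Flipping components therefore shows that $\ve_Q-\ve_{Q'}\in\Lambda'$ for every dense pair. Next, move a component of order $x$ from a dense pair containing $Q$ to a dense pair containing $Q'$. This gives $x(\ve_Q-\ve_{Q'})\in\Lambda'$ for arbitrary $Q$ and $Q'$, and $\hcf_c(H)=1$ finishes the proof.
\end{pfcite}

\begin{pfcite}{Theorem~\ref{thm:almost}}
Use (\ref{eq:B2}). We first show that, for some integer $C_0$, the condition $\bdelta_r(G)\geq(1-\beta)n+C_0$ gives an $H$-tiling that misses at most $C_0$ vertices. Otherwise, take a sequence of counterexamples with $C_0\to\infty$. If $a=b$, delete fewer than $2kb$ vertices from each class and apply Proposition~\ref{prop:equal}(i). If $a<b$, delete a bounded set $X$ as in Proposition~\ref{prop:unequal}. Such a set exists: delete the remainder modulo $D$ from each $Q\in\mathcal Q$, and then equalize the classes by deleting multiples of $D$ vertices. In both cases only $O(1)$ vertices are missed, a contradiction.

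Now let $\bdelta_r(G)\geq(1-\beta)n$. Add $C_1=\lceil C_0/\beta\rceil$ new vertices to each class, adjacent to all vertices of the other classes. Tile the new graph and discard the copies of $H$ that use new vertices. At most $C_0+rhC_1$ vertices of $G$ are missed.
\end{pfcite}

\begin{pfcite}{the upper bounds in Theorem~\ref{thm:exact}}
Let $m'=\lfloor2\lfloor N/2\rfloor/k\rfloor$, so that $2\lceil km'/2\rceil\leq N$. By Proposition~\ref{prop:equal}(ii) with $a=b=h$, there is no infinite sequence of graphs with $\bdelta_k(G)\geq n-hm'+h-1$ and no perfect $\Khk$-tiling. Finally, $m'=m$ in (a) and (b), and $m'=m-1$ in (c).
\end{pfcite}

\section{Proofs of Facts}\label{sec:facts}
We keep the notation of Section~\ref{sec:main}, and in this section we write $\mu=\beta n$.

\medskip
\begin{pfcite}{Fact~\ref{fact:cliques}}
We may assume that $|Y_i|=p\mu+o(n)$ for all $i$. For $p=1$, the absence of $\Omega(n^2)$ edges would make the $Y_i$ a sparse row in $Z$. Let $p\geq2$, and suppose that along a subsequence only $o(n^{p+1})$ of the copies meet $Y_1$. We find a sparse row in $Z$. Write $\non_c(v)$ for the set of non-neighbors of $v$ in $Y_c$.

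Take distinct indices $i,j,c$, one of which is $1$, and an edge $xy$ with $x\in Y_i$ and $y\in Y_j$. Extend it greedily to a $K_{p+1}$ that ends in $Y_c$. Each intermediate vertex has at least $\mu-o(n)$ choices. The last has at least
$$2\mu-|\non_c(x)\cup\non_c(y)|-o(n)$$
choices. Hence, for all but $o(n^2)$ such edges, the sets $\non_c(x)$ and $\non_c(y)$ have size $\mu-o(n)$ and share $o(n)$ vertices. Every $x\in Y_i$ has $\Omega(n)$ neighbors in $Y_j$, so we conclude:
\begin{enumerate}[(1)]
\item for all $i\neq c$, almost all $x\in Y_i$ satisfy $|\non_c(x)|=\mu-o(n)$;
\item if $1\in\{i,j,c\}$, then for almost all $w\in Y_c$ the pair $(\non_i(w),\non_j(w))$ is sparse.
\end{enumerate}

Choose $u\in Y_1$ satisfying (1) and (2), and put $I_c=\non_c(u)$ for $c\geq2$. These sets have size $\mu-o(n)$ and are pairwise sparse. Choose $v\in I_2$ that satisfies (1) and (2) and has $o(n)$ neighbors in each $I_c$ with $c\geq3$. Put $I_1=\non_1(v)$. For $c\geq3$, the set $\non_c(v)$ contains almost all of $I_c$, so $(I_1,I_c)$ is sparse by (2). In particular, almost every $w\in I_3$ is non-adjacent to almost all of $I_1\cup I_2$. So (2) shows that $(I_1,I_2)$ is sparse too. Thus $I_1,\ldots,I_r$ form a sparse row, a contradiction.
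\end{pfcite}

\begin{pfcite}{Fact~\ref{fact:parts}}
Call $u,u'\in Z_i$ \textit{$\xi$-linked} if $\lambda(u,u')\geq\xi n^{q-1}$. Every $u\in Z_i$ lies in $\Omega(n^{q-1})$ copies of $K_q$ in $Z$. Every $K_{q-1}$ in $Z\setminus Z_i$ has at least $(\rho-o(1))n$ common neighbors in $Z_i$. Hence there is $\xi_0>0$ such that every $u$ is $\xi_0$-linked to at least $\xi_0n$ vertices.

Consider partitions of $Z_i$, along subsequences, into a fixed number of sets of size $\Omega(n)$ that satisfy (a). The trivial partition is one. In any of them only $o(n^2)$ pairs in different sets are $\xi_0$-linked, so every set has size at least $(\xi_0-o(1))n$. We may therefore choose one with the largest number of sets. After moving $o(n)$ vertices, we may assume that every vertex is $\xi_0$-linked to at least $2\eps n$ vertices of its own part, for a constant $\eps>0$.

Let $U$ be a part. There is $\xi\in(0,\xi_0]$ such that, for large $n$, every partition of $U$ into two sets of size at least $\eps n$ is crossed by at least $\xi n^2$ pairs that are $\xi$-linked. Otherwise a diagonal subsequence would contradict maximality.

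Given $u,u'\in U$, let $U_1$ be the set of vertices of $U$ that are $\xi$-linked to $u$. Obtain $U_{t+1}$ by adding to $U_t$ all vertices of $U$ that are $\xi$-linked to at least $\xi n/2$ vertices of $U_t$. As long as $|U\setminus U_t|\geq\eps n$, at least $\xi n/2$ vertices are added. So for some $t\leq2/\xi+1$ we have $|U\setminus U_t|<\eps n$, and then $u'$ is $\xi$-linked to at least $\eps n$ vertices of $U_t$. By induction and the pigeonhole principle, each vertex of $U_t$ is reached from $u$ by $\Omega(n^{t'-1})$ sequences of $t'$ links, for some $t'\leq t$. This gives (b).
\end{pfcite}

\begin{pfcite}{Fact~\ref{fact:split}}
Here $q\geq2$ and $|Z_c|=q\mu+o(n)$ for all $c$. Say $i=1$. Let $U$ be any part of $Z_1$, and let $W=Z_1\setminus U$. Write $\non_c(v)$ for the set of non-neighbors of $v$ in $Z_c$.

Fix $c\neq1$. For $u\in U$ and $w\in W$, build a $K_{q-1}$ in $Z\cap N(u)\cap N(w)$ greedily, ending in $Z_c$. Each vertex but the last has at least $\mu-o(n)$ choices, and the last has at least $2\mu-|\non_c(u)\cup\non_c(w)|-o(n)$. By Fact~\ref{fact:parts}(a), for almost all pairs $(u,w)$ the sets $\non_c(u)$ and $\non_c(w)$ have size $\mu-o(n)$ and share $o(n)$ vertices.

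By double counting and (\ref{eq:deg}), almost every vertex of $Z_c$ has $\mu-o(n)$ non-neighbors in $Z_1$. Almost every vertex of $Z_c$ also has only $o(n)$ non-neighbors in one of $U$ and $W$. So there is a partition $Z_c=U^c\cup W^c$ in which $U^c$ is joined to $W$ and $W^c$ is joined to $U$. Counting non-edges gives $|U^c|=|U|+o(n)$ and $|W^c|=|W|+o(n)$, and shows that these sizes are at least $\mu-o(n)$.

If $q=2$, then all four sets have size $\mu+o(n)$, and $(U,U^c)$ and $(W,W^c)$ are sparse. As $U$ was an arbitrary part, there are exactly two parts. Almost all pairs in $U^c$ have $\Omega(n)$ common neighbors in $W$. So, by Fact~\ref{fact:parts}(a), almost all of $U^c$ lies in one part. The same holds for $W^c$.

Suppose now that $q\geq3$. Exchanging the names of $U$ and $W$ if necessary, we may assume that $|U|=p\mu+o(n)$ for a real constant $p$ with $3/2\leq p\leq q-1$. We claim that $U^c$ is joined to $W^{c'}$ for distinct $c,c'\neq1$.

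Almost all pairs $(v,w)\in U^c\times W$ are edges, and $v$ has at least $\mu/2-o(n)$ neighbors $u\in U$. For such $u,v,w$, build a $K_{q-1}$ in $Z\cap N(u)\cap N(w)$ that starts with $v$ and ends in $Z_{c'}$. The last vertex has at least $2\mu-|\non_{c'}(v)\cup\non_{c'}(w)|-o(n)$ choices. Hence $|\non_{c'}(v)\cap\non_{c'}(w)|=o(n)$ for almost all $(v,w)$. Almost every vertex of $W^{c'}$ has $\mu-o(n)$ non-neighbors in $W$, so the claim follows by averaging over $w$.

Put $U^1=U$ and $W^1=W$. The sets $U^c$ span $\Omega(n^{\lfloor p\rfloor+1})$ cliques of order $\lfloor p\rfloor+1$ that meet $U$. This follows by greedy counting if $p$ is not an integer, and from Fact~\ref{fact:cliques} if it is. Fix a set of classes that carries a positive proportion of them. By greedy counting, the sets $W^c$ span $\Omega(n^{q-\lfloor p\rfloor})$ cliques of order $\lceil q-p\rceil=q-\lfloor p\rfloor$ that meet $W$ and otherwise use different classes. There are enough classes for this because $q\leq r$.

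By the claim, almost every pair of such cliques consists of a vertex $u\in U$, a vertex $w\in W$ and a $K_{q-1}$ in $N(u)\cap N(w)$. This contradicts Fact~\ref{fact:parts}(a).
\end{pfcite}

\begin{pfcite}{Lemma~\ref{lem:complete}}
Let $u,u'$ be ordinary vertices in the same part, inside $V_i$. A \textit{connector} for them is a set $S$, not containing $u$ or $u'$, such that both $S+u$ and $S+u'$ can be partitioned into tiles.

If the part is some $A_i^j$, or if $q=1$, then by (P1) there are $\Omega(n^f)$ tiles with one side in that part and all other sides in $N(u)\cap N(u')$. The same is true if $u,u'\in Z_i$ and $\lambda(u,u')\geq\xi n^{q-1}$. Indeed, each $K_{q-1}$ counted by $\lambda(u,u')$ has $\Omega(n)$ common neighbors in $Z_i$, so supersaturation gives $\Omega(n^f)$ tiles with one side in $Z_i$ and all other sides in $N(u)\cap N(u')$. Deleting a vertex of $V_i$ from these tiles gives $\Omega(n^{f-1})$ connectors of size $f-1$.

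Concatenate such connectors along the sequences of Fact~\ref{fact:parts}(b), and pad them with extra tiles. This shows that any two ordinary vertices in the same part have $\Omega(n^{t_0f-1})$ connectors of size $t_0f-1$, where we take $t_0=1$ if $q=1$.

Let $F$ be a set of ordinary vertices with $\vi(F)\in\Gamma$. Choose a tile $T$ with the same vector, and pair the vertices of $F$ with those of $T$ within parts. Choose disjoint connectors for the $f$ pairs. Their union with $T$ is a set $A$ of size $w=t_0f^2$ such that both $A$ and $A\cup F$ can be partitioned into tiles. There are $\Omega(n^w)$ such sets $A$. Only $o(n^w)$ of them meet $X$ or contain a tile that is not good. We call the others the \textit{absorbers} of $F$. Each $F$ has at least $cn^w$ absorbers, for a constant $c>0$.

Take $\gamma$ from Lemma~\ref{lem:near}, and a constant $\gamma'\ll c,\gamma$. Select each set that is an absorber of some $F$ independently with probability $\gamma'n^{1-w}$. By the inequalities of Chernoff and Markov, with positive probability $O(\gamma'n)$ sets are selected, $O(\gamma'^2n)$ pairs of them intersect, and every $F$ has at least $c\gamma'n/2$ selected absorbers. Discard the intersecting sets. This leaves a disjoint family $\mathcal A$ that contains $\Omega(n)$ absorbers of every $F$. Also set aside a \textit{reserve} of $\lfloor\gamma'n\rfloor$ further disjoint tiles in $G-X$ for each vector in $\Gamma$.

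After $X$, $\mathcal A$ and the reserve are removed, the remaining set has its vector in $\Lambda$. Lemma~\ref{lem:near} covers it by good tiles, apart from a set $Y$ with $|Y|=o(n)$ and $\vi(Y)\in\Lambda$. Write $\vi(Y)$ as an integer combination of $\Gamma$ with coefficients of size $o(n)$. Add to $Y$ enough reserve tiles to cancel the negative coefficients. The enlarged set splits into $o(n)$ sets $F$ with $\vi(F)\in\Gamma$, and we give each of them its own absorber from $\mathcal A$. Together with the unused absorbers and reserve tiles, this completes the tiling.
\end{pfcite}

\section{Lower Bounds}\label{sec:lower}
To see that Theorem~\ref{thm:main} is best possible up to $C$, take the extremal graph of~\cite{KO} on $rn$ vertices. It has no perfect $H$-tiling, has minimum degree $(1-1/\chi^*(H))rn-O(1)$, and is either a complete $\chi(H)$-partite graph or a union of two disjoint cliques. List its vertices one partite set (or clique) after another, deal them cyclically into $r$ classes, and delete the edges inside the classes. The result has $\bdelta_r\geq(1-1/\chi^*(H))n-O(1)$.

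For Theorem~\ref{thm:exact} we use the following graphs, as in~\cite{HMZ}. For fixed $d\geq0$ and large $x$, let $F(x,d)$ have $k$ copies of $\mathbb Z_x$ as its classes. Give the pairs $i<c$ disjoint sets $S_{ic}$, each consisting of $d$ powers of $3$. Join $y$ in class $i$ to $y+t$ in class $c$ for all $t\in S_{ic}$. Then $F(x,d)$ has no triangle, and any two of its classes span a $d$-regular graph with no $C_4$.

The sides of a copy of $\Khk$ in a $k$-partite graph lie in distinct classes. So if a $k$-partite graph contains $F(x,d)$ as an induced subgraph, then a copy of $\Khk$ meets $F(x,d)$ either within one class, or in a star $K_{1,j}$ with $j\leq\min\{d,h\}$ and all leaves in one class.

\medskip
\begin{pfcite}{the lower bounds in Theorem~\ref{thm:exact}}
In each construction, all pairs in different classes that are not mentioned are edges. The first two constructions extend those given for $k=3$ in~\cite{HMZ}, and the third modifies Catlin's graph.

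\textit{Construction 1.} Place $F(\lfloor n/k\rfloor+1,h-1)$ in $G$. It has more than $n$ vertices, and a copy of $\Khk$ covers at most $h$ of them. So there is no perfect tiling, and
$$\bdelta(n,k,h)\geq n-\lfloor n/k\rfloor+h-1.$$
Since $\lfloor n/k\rfloor=hm+\lfloor h(N-km)/k\rfloor$, this proves (a), the last sentence of (b), the lower bound in (b) for $h\leq2$, and (c) for $h<3k^3$.

\textit{Construction 2.} Let $h\geq3$ and $y=N-km\geq1$. Divide $G$ into $k$ rows. The first induces $F(hm+hy-1,hy+h-4)$, the second induces $F(hm+1,h-2)$, and each other row induces $F(hm,h-3)$. Then $\bdelta_k(G)=n-hm+h-3$.

A copy of $\Khk$ has at most $h+1$ vertices in the first row and at most $h$ in any other row. Suppose that it meets the second row in two classes. Then it has at most $h-1$ vertices there, so it attains the maximum in every other row. Each of those $k-1$ rows then contains a whole side, so the second row meets only one side, a contradiction. Covering the second row therefore takes at least $k(m+1)>N$ copies. This proves the lower bound in (b).

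\textit{Construction 3.} Let $N=km$ be odd, so that $k\geq3$, and let $g=\lfloor h/(3k^3)\rfloor\geq1$. Each class consists of $k$ blocks of size $hm-g$ and of $kg$ \textit{extra} vertices. The blocks form rows $A^1,\ldots,A^{k-2},Z',Z''$. Each $A^j$ induces $F(hm-g,h-2)$. Any block of $Z'$ and any block of $Z''$ in a different class span an $(h-2)$-regular graph with no $C_4$. Then $\bdelta_k(G)=\frac{k-1}{k}n+h-2+g$.

Suppose that there is a perfect tiling. A copy $T$ has at most $h$ vertices in each $A^j$, and if it has exactly $h$ then they form a side. Let the \textit{cost} of $T$ be its number of extra vertices plus $\sum_j(h-|T\cap A^j|)$. The total cost of the tiling is $k^2g+(k-2)kg\leq2k^2g$. Put $z'=|T\cap Z'|$ and $z''=|T\cap Z''|$. Then $|z'+z''-2h|$ is at most the cost of $T$.

We have $\min\{z',z''\}\leq k$. Otherwise each of $Z'$ and $Z''$ contains two vertices of $T$ in some class. The absence of a $C_4$ forces this to happen in one class only, and then $z'+z''\leq h+2(k-1)<2h-2k^2g$, which is impossible.

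If $T$ has cost $0$, then $\min\{z',z''\}=0$. Indeed, $T\cap(Z'\cup Z'')$ then consists of two sides. If, say, $z''\leq k$, then both sides have at least two vertices in $Z'$, so each has at most one vertex in $Z''$. Such a vertex would have $h-1$ neighbors in a block of $Z'$, so there is none.

Thus for every $T$, the distance from $z'$ to $\{0,2h\}$ is at most $k+1$ times the cost of $T$. Summing over the tiling, $|Z'|=kmh-kg$ is within $2(k+1)k^2g$ of a multiple of $2h$. But $km$ is odd, so its distance from the nearest such multiple is $h-kg>2(k+1)k^2g$. This contradiction proves (c).
\end{pfcite}

\section{Concluding Remarks}\label{sec:conc}
Our argument gives no useful estimate for the constants in Theorems~\ref{thm:main} and~\ref{thm:almost}. For $r=2$, Bush and Zhao~\cite{BZ} obtained constants polynomial in $|V(H)|$, and it would be interesting to do the same for all $r$. When $r=\chi(H)=\chi^*(H)$ and $h=|V(H)|$ divides $n$, Theorem~\ref{thm:exact} shows that $C=2h-1$ suffices for large $n$.

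Theorem~\ref{thm:exact} does not determine $\bdelta(n,k,h)$ for every $n$. In (b) there is a gap of one when $h(N-km)\geq k$. For $k=2$ the lower bound is then the correct one, by Zhao's theorem~\cite{Z}. In (c), the excess over $\frac{k-1}{k}n+h-1$ is linear in $h$ for fixed $k$, but we have not determined its exact value.

\end{document}
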